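# A fixed-point proof of the fully nonlinear Yamabe theorem on locally conformally flat manifolds with umbilic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorem of Chen and of Jin, Li and Li. The conformal factors that satisfy a family of reflection inequalities form a convex cone, on which a gradient bound holds automatically. By the maximum principle, the solution operator of a uniquely solvable auxiliary equation preserves this cone. Schauder's fixed point theorem then gives the solution. The proof needs no boundary estimates, moving spheres, degree computation or prior solution of the Yamabe problem.

## 1. Introduction

### 1.1. The theorem

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n\ge3$, with Schouten tensor
$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big).$$
The boundary is *umbilic* if its second fundamental form is $\mu_g\,g$ for a function $\mu_g$. Our sign convention gives $\mu=1$ for the Euclidean unit ball. If $\nu$ is the inner unit normal and $h=e^{-2u}g$, then
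$$A_h=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g,\qquad \mu_h=e^{u}(\partial_\nu u+\mu_g).\tag{1}$$

Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone with
$$\{\lambda:\text{all }\lambda_i>0\}\subset\Gamma\subset\{\lambda:\textstyle\sum\lambda_i>0\}.$$
Let $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one, with
$$F>0\ \text{ and }\ \partial F/\partial\lambda_i>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\partial\Gamma,\qquad F(1,\dots,1)=1.$$
We apply $F$ and $\Gamma$ to symmetric matrices through their eigenvalues.

**Theorem.** *Let $(M,g)$ be compact and locally conformally flat, of dimension $n\geq 3$, with umbilic (possibly empty) boundary. Suppose that $g^{-1}A_g\in\Gamma$ on $M$ and $\mu_g\ge0$ on $\partial M$. Then there is $u\in C^\infty(M)$ such that $\hat g=e^{-2u}g$ satisfies $g^{-1}A_{\hat g}\in\Gamma$ and*
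$$F(g^{-1}A_{\hat g})=e^{-2u}\ \text{ in }M,\qquad \partial_\nu u+\mu_g=0\ \text{ on }\partial M.\tag{2}$$
*Equivalently, $F(\hat g^{-1}A_{\hat g})=1$ and $\partial M$ is totally geodesic for $\hat g$.*

This is the main theorem of Chen [2, Theorem 2], without her extra structure condition (S3), which requires $\partial F/\partial\lambda_i\ge\epsilon F/\sigma_1$. Taking $F=\binom nk^{-1/k}\sigma_k^{1/k}$ and rescaling gives her Theorem 1.

**The sign of $\mu_g$.** The arXiv statement in [2] does not list the hypothesis $\mu_g\geq0$, but its proof uses $g^{-1}A_g\in\Gamma$ for a background metric with $\mu_g=0$. Without a sign hypothesis the statement is false for every $(F,\Gamma)$, as we show in Section 7. Conversely, any solution $\hat g$ itself satisfies our hypotheses. So the Theorem covers every conformal class in which Chen's conclusion is true.

### 1.2. Previous proofs

For closed manifolds the Theorem is due to A. Li and Y. Y. Li [12, 13]. They use the Schoen–Yau theorem on developing maps [17] and obtain a priori estimates by the method of moving spheres. They then deform the equation to the Yamabe equation. Existence follows from the degree theory for fully nonlinear operators [14] and Schoen's computation of the degree of the Yamabe equation, which rests on his compactness theorem [16].

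For $\sigma_k$ on closed manifolds there are also flow and variational proofs [7, 18]. These use a variational structure that a general $F$ lacks.

With boundary, the Theorem was obtained independently in the first two papers below and extended in the third.

- **Chen [2]** follows the scheme of Li and Li. She also uses Escobar's solution of the boundary Yamabe problem [4], a version of the Schoen–Yau theorem for $C^{2,\alpha}$ metrics, new boundary $C^2$ estimates, and boundary $C^{2,\alpha}$ estimates.
- **Jin, Li and Li [9, Theorem 1.1]** prove the form stated above. They double the manifold and build on the closed case. This is the shortest earlier route that I know.
- **Li and Nguyen [15]** allow nonnegative constant boundary mean curvatures, again using a priori estimates and degree theory.

### 1.3. What is new

The statement is known; the proof is new. The proofs above use moving spheres to show that solutions satisfy certain reflection inequalities, and then count solutions by degree. We instead use these inequalities to *define* a convex set, and we construct a solution inside it. Two observations make this possible.

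1. The set contains an explicit element, Ferrand's metric (Lemma 2).
2. The set is invariant under the solution operator of an auxiliary equation (Lemma 3). This follows by comparing two metrics at a single maximum point.

The auxiliary equation is uniquely solvable and deforms to a *linear* equation. Thus moving spheres, the nonlinear degree, Schoen's compactness theorem and degree count, and the solution of the Yamabe problem all drop out. The metric $g$ is never extended across the boundary, so no nonsmooth background metric occurs. The closed case is proved at the same time rather than quoted.

We prove the existence theorem only. The compactness of the set of all solutions and the local estimates of [2, Theorem 3] are neither needed nor reproved.

Several ingredients are borrowed:

- doubling, from [2, 9];
- gradient bounds from reflection inequalities, as in [16, 20, 12, 13];
- the path $F_t$, from [12];
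- the continuity method with a right-hand side of favourable monotonicity, as in [8];
- the standard second derivative computation, as in [19, 12];
- Ferrand's metric, from [5];
- finding an eigenvector as a fixed point on a slice of a cone, as in Krein and Rutman [10].

### 1.4. Results quoted

We use linear elliptic theory, Liouville's theorem that conformal maps between domains of $S^n$ are Möbius transformations, and the following results. The first two are also used in the proofs of [2, 9, 13].

**Schoen–Yau theorem** ([17, Theorem 4.5]; see also [11, 3]). The universal cover of a smooth closed connected locally conformally flat manifold of dimension $n\ge3$ with positive scalar curvature is conformally diffeomorphic to a domain in $S^n$.

**Interior regularity** ([6, Lemma 17.16 and Theorem 17.14]). Let $v\in C^2$ solve an elliptic equation $\Phi(x,v,Dv,D^2v)=0$. If $\Phi\in C^{j,\alpha}$ with $j\ge1$ and $0<\alpha<1$, then $v\in C^{j+2,\alpha}$. If $v\in C^4$ and $\Phi$ is concave in $D^2v$, then $v$ satisfies an interior $C^{2,\beta}$ estimate (Evans–Krylov). The exponent and the bound are controlled by $\|v\|_{C^2}$, the ellipticity constants, and the $C^2$ norm of $\Phi$ near the 2-jet of $v$.

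**Schauder's fixed point theorem** ([6, Corollary 11.2]). A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

## 2. Preliminaries

On symmetric matrices, $\Gamma$ is convex, $F$ is smooth and concave, and $F^{ij}=\partial F/\partial P_{ij}$ is positive definite [1]. Since $\Gamma+\overline\Gamma\subset\Gamma$,
$$P\in\Gamma,\ Q\ge P\quad\Longrightarrow\quad Q\in\Gamma,\ F(Q)\ge F(P).\tag{3}$$
Concavity and homogeneity give $F(Q)\le F^{ij}(P)Q_{ij}$ for $P,Q\in\Gamma$. Taking one of the two matrices to be $I$, and using $F^{ij}(I)=\delta_{ij}/n$, we get
$$F(P)\le \tfrac1n\operatorname{tr}P,\qquad \textstyle\sum_iF^{ii}(P)\ge1.\tag{4}$$

For $0\le t\le1$ put
$$P_t=tP+(1-t)\tfrac{\operatorname{tr}P}{n}I,\qquad \Gamma^t=\{P:P_t\in\Gamma\},\qquad F_t(P)=F(P_t).$$
The pair $(F_t,\Gamma^t)$ satisfies the same hypotheses as $(F,\Gamma)$, and hence also (3) and (4). We have $F_1=F$ and $F_0=\frac1n\operatorname{tr}$. Moreover $\Gamma\subset\Gamma^t$, and $F_t\ge F$ on $\Gamma$ by concavity and (4).

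For a metric $h$, write $F_t[h]=F_t(h^{-1}A_h)$. **An equation for $F_t[h]$ always includes the requirement $h^{-1}A_h\in\Gamma^t$.** For constants $c>0$ we have $F_t[ch]=c^{-1}F_t[h]$.

The ratio $h'/h$ of two conformal metrics is a positive function. For $C^2$ metrics, (1) gives
$$A_{h'}\ge A_h\quad\text{at every interior local maximum of }h'/h.\tag{5}$$

## 3. Reduction to a domain in the sphere

We may assume that $M$ is connected. Let $N$ be its double, and let $\tau$ be the involution exchanging the two halves. If $\partial M=\emptyset$, put $N=M$ and $\tau=\mathrm{id}$.

The conformal structure of $M$ extends to a *smooth* locally conformally flat structure on $N$, preserved by $\tau$. Indeed, in a conformally flat chart the umbilic boundary is a piece of a sphere or hyperplane. After a Möbius transformation, the chart takes values in $\{x_n\ge0\}$ and sends the boundary into $\{x_n=0\}$. Extend it to the other half of $N$ by reflection. Near a boundary point, the transition map between two of the original charts is a Möbius transformation preserving $\{x_n=0\}\cup\{\infty\}$. It therefore commutes with the reflection, and so it is also the transition map of the extended charts.

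All metrics on $N$ below lie in this conformal class. Call a metric or function *even* if it is $\tau$-invariant. Smooth even metrics exist, by averaging. For an even metric, $\partial M$ is the fixed set of an isometry and so is totally geodesic. After rescaling, it therefore suffices to find
$$\text{a smooth even metric $h$ on $N$ for which $F[h]$ is constant.}\tag{6}$$

The next lemma is the only place where $\mu_g\geq0$ is used.

**Lemma 1.** *If $h$ is an even $C^2$ metric, then $A_h\ge A_g$ at some point of $M$.*

*Proof.* Write $h=e^{-2u}g$ on $M$, and let $x$ minimize $u$. If $x$ is interior, use (5). If $x\in\partial M$, then $0\le\partial_\nu u(x)=-\mu_g(x)\le0$, so $du(x)=0$. Hence $\nabla^2u(\xi,\xi)\ge0$ for all inward vectors $\xi$ at $x$, and therefore for all $\xi$. Now use (1). ∎

The positive first eigenfunction of the conformal Laplacian of a smooth even metric is unique up to scale, and hence even. It gives a smooth even metric $g_0$ whose scalar curvature has everywhere the sign of the first eigenvalue. Since $R_g>0$, Lemma 1 shows that $R_{g_0}$ is positive somewhere. Thus $R_{g_0}>0$ on $N$.

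By the Schoen–Yau theorem, the universal cover of $N$ is a domain $\Omega\subset S^n$. Put $\Lambda=S^n\setminus\Omega$. The lifts of $\mathrm{id}$ and $\tau$ form a group $G$ of Möbius transformations preserving $\Omega$. We identify even metrics on $N$ with $G$-invariant conformal metrics on $\Omega$.

If $\Lambda=\emptyset$, then $G$ is finite. It therefore fixes a point of the hyperbolic ball bounded by $S^n$, and so it preserves a round metric. That metric satisfies (6).

The set $\Lambda$ cannot be a single point. Otherwise the nontrivial deck transformations would be similarities of $\mathbb R^n$ without fixed points, hence isometries. Then $N$ would carry a flat conformal metric $h$. At a maximum of $h/g_0$, (5) would give $A_{g_0}\le0$, contradicting $R_{g_0}>0$.

**From now on, $\Lambda$ has at least two points.** Derivatives and norms on $N$ refer to $g_0$. The letter $C$ denotes positive constants depending only on $(M,g)$, $g_0$ and $F$.

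## 4. The cone

For a positive function $v$ on $N$, put $h_v=v^{-2}g_0$. For an open round ball $B\subset S^n$, let $\iota_B$ be the inversion in $\partial B$. It maps $S^n\setminus B$ onto $\overline B$.

**Definition.** Let $K$ be the set of positive continuous even functions $v$ on $N$ such that
$$\iota_B^*h_v\le h_v\quad\text{on }\Omega\setminus B,\qquad\text{for every round ball $B$ with }\overline B\subset\Omega.\tag{7}$$

Condition (7) has the form $v(x)\le c_B(x)\,v(\iota_Bx)$, with $c_B>0$ independent of $v$. Hence $K$ is a convex cone.

**Lemma 2.**

(a) *$K$ contains a Lipschitz function.*

(b) *For every continuous conformal metric $h$ on $N$, lifted to $\Omega$, we have $(h/g_{S^n})(x)\to\infty$ as $\operatorname{dist}(x,\Lambda)\to0$.*

(c) *Every $v\in K\cap C^1(N)$ satisfies $|\nabla\log v|\le C$. In particular, $\max v\le C\min v$.*

*Proof.* (a) Using distances in $\mathbb R^{n+1}\supset S^n$, define Ferrand's metric on $\Omega$ by
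$$h_*=\rho^2g_{S^n},\qquad \rho(x)=\max_{a,b\in\Lambda}\frac{|a-b|}{|x-a|\,|x-b|}.$$
The function $\rho$ is positive and locally Lipschitz. Every Möbius transformation $\gamma$ satisfies $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. So $\gamma$ carries the Ferrand metric of $\Omega$ to that of $\gamma\Omega$. In particular, $h_*$ is $G$-invariant.

For the same reason, in checking (7) for $h_*$ we may assume that $B$ is a hemisphere. Then $\iota_B$ is the reflection in a hyperplane. Any $x\in\Omega\setminus B$ and $a\in\Lambda$ lie on the same side of this hyperplane, so $|\iota_Bx-a|\ge|x-a|$. Hence $\rho(\iota_Bx)\le\rho(x)$, which is (7). Thus $(g_0/h_*)^{1/2}\in K$.

(b) Choose $a\in\Lambda$ nearest to $x$, and then $b\in\Lambda$ with $|a-b|\ge\frac12\operatorname{diam}\Lambda$. Since $|x-b|\le2$,
$$\rho(x)\ge\frac{\operatorname{diam}\Lambda}{4\operatorname{dist}(x,\Lambda)}.$$
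The claim follows because $h/h_*$ has a positive minimum on $N$.

(c) Around any point of $\Omega$, choose stereographic coordinates in which $\{|x|\le3\}\subset\Omega$, and write $h_v=e^{2\varphi}|dx|^2$. Let $|x|<1$, let $e$ be a unit vector, and put $z=x-e$. For the unit ball centred at $z$, (7) gives
$$\varphi(z+e/s)-2\log s\le\varphi(z+se)\qquad\text{for $s\ge1$ near }1,$$
with equality at $s=1$. Differentiating at $s=1$ gives $\partial_e\varphi(x)\ge-1$. Since $e$ is arbitrary, $|d\varphi|\le1$ on $\{|x|<1\}$ in the Euclidean norm. In this chart $\varphi+\log v$ is a fixed smooth function, and the projections of finitely many such balls cover $N$. ∎

## 5. The auxiliary equation

Put $p=\frac{n+2}2$, and note that $p>2$. Given $w\in K$ and $t\in[0,1]$, we seek a positive function $v\in C^2(N)$ with
$$F_t[h_v]=(v/w)^p.\tag{$E_t$}$$
If a solution of $(E_1)$ is a constant multiple of $w$, then $F[h_v]$ is constant, as required in (6).

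### 5.1. The cone is preserved

**Lemma 3.** *For $w\in K$, equation $(E_t)$ has at most one solution, and any solution lies in $K$.*

*Proof.* With $h=h_v$ and $\ell=h_w$, the equation reads $F_t[h]=(\ell/h)^{p/2}$. Suppose that $(h',\ell')$ is another pair of conformal metrics satisfying this equation near a point $x$. We claim:
$$\text{if $h'/h$ has a local maximum at $x$ and $\ell'\le\ell$ at $x$, then $h'\le h$ at $x$.}\tag{8}$$
Indeed, let $\theta=(h'/h)(x)$. By (5) and (3), at $x$ we have
$$0<F_t[h]\le\theta\,F_t[h']=\theta\,(\ell'/h')^{p/2}\le\theta^{1-p/2}F_t[h].$$
Since $p>2$, this forces $\theta\le1$.

Applying (8) on $N$ with $\ell'=\ell$, in both orders, gives uniqueness. Since $v\circ\tau$ is also a solution, $v$ is even.

Now let $\overline B\subset\Omega$, and take $h'=\iota_B^*h$ and $\ell'=\iota_B^*\ell$. This pair satisfies the equation on $\Omega\setminus\overline B$, and $\ell'\le\ell$ there because $w\in K$. The ratio $h'/h$ equals $1$ on $\partial B$. It tends to $0$ at $\Lambda$ by Lemma 2(b), because $h'$ is continuous on the compact set $S^n\setminus B$. If the ratio exceeded $1$ somewhere in $\Omega\setminus B$, it would attain a maximum greater than $1$ in $\Omega\setminus\overline B$. This contradicts (8), so (7) holds. ∎

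### 5.2. Estimates

Fix a point $o\in N$. For $S\ge1$, put
$$K_S=\{w\in K\cap C^3(N):\ w(o)=1,\ |\nabla^2w|\le S\}.$$
By Lemma 2(c), every $w\in K_S$ satisfies $C^{-1}\le w\le C$ and $|\nabla w|\le C$. In particular, limits of such functions stay positive, so $K_S$ is a closed convex subset of $C^3(N)$.

By (1) with $u=\log v$,
$$W:=vA_{h_v}=\nabla^2v-\frac{|\nabla v|^2}{2v}\,g_0+vA_{g_0}.$$
Taking eigenvalues with respect to $g_0$, equation $(E_t)$ becomes
$$F_t(W)=\psi,\qquad \psi:=v^{n/2}w^{-p}.\tag{9}$$

**Lemma 4.** *If $w\in K_S$ and $v$ solves $(E_t)$, then*
$$C^{-1}\le v\le C,\qquad|\nabla v|\le C,\qquad|\nabla^2v|\le C\sqrt S,$$
*where $C$ is independent of $t$, $w$ and $S$.*

*Proof.* At a maximum of $v$ we have $W\le vA_{g_0}$, so $\psi\le\frac1n\operatorname{tr}W\le Cv$ by (4). Since $n/2>1$, this gives $\max v\le C$.

By Lemma 3, $v\in K$. At the point given by Lemma 1 we have $W\ge vA_g$, so
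$$\psi\ge vF_t(g_0^{-1}A_g)\ge v\min_MF(g_0^{-1}A_g)\ge v/C.$$
Thus $v\ge C^{-1}$ at that point. Lemma 2(c) now gives the first two estimates.

By interior regularity, $v\in C^4$. Let $m\ge0$ be the maximum of $\nabla^2v(\xi,\xi)$ over all unit tangent vectors $\xi$ of $N$. Since $\operatorname{tr}W>0$, we have $\Delta v\ge-C$. Hence
$$|\nabla^2v|\le C(1+m)\quad\text{on }N.$$
Suppose that $m$ is attained by the vector $e_1$ of an orthonormal frame at $x$, and let subscripts denote covariant derivatives at $x$. Parallel transport of $e_1$ along geodesics from $x$ shows that $v_{11k}=0$ and that $(v_{11ij})\le0$ as a quadratic form. The Ricci identities then give
$$v_{k11}=O(1),\qquad v_{ij11}=v_{11ij}+O(1+m).$$
Consequently,
$$\Big(\frac{|\nabla v|^2}{2v}\Big)_{11}=\frac1v\sum_k\big(v_{k1}^2+v_kv_{k11}\big)+O(1+m)\ge\frac{m^2}v-C(1+m).$$
Differentiate (9) twice in the direction $e_1$. By concavity,
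$$-C(m+S)\le\psi_{11}\le F_t^{ij}W_{ij,11}\le\Big(C(1+m)-\frac{m^2}v\Big)\sum_iF_t^{ii}.$$
Since $\sum_iF_t^{ii}\ge1$, we obtain $m^2\le C(m+S)$. Therefore $m\le C\sqrt S$. ∎

### 5.3. Solvability

**Lemma 5.** *The set $K_S$ is nonempty for large $S$. For every $w\in K_S$, equation $(E_1)$ has a unique solution $Tw$. The map $T:K_S\to C^3(N)$ is continuous and has precompact image.*

*Proof.* **The case $t=0$.** Put $\phi=v^{-(n-2)/2}$ and $L=-\frac{4(n-1)}{n-2}\Delta+R_{g_0}$. We have $R_{h_v}=v^pL\phi$ and $F_0[h]=R_h/(2n(n-1))$. So $(E_0)$ is the linear equation
$$L\phi=2n(n-1)\,w^{-p}.$$
Since $R_{g_0}>0$, it has a positive solution in $C^{j+2,1/2}$ whenever $w\in K\cap C^{j,1/2}$ with $j\ge0$. The corresponding $v$ lies in $K$ by Lemma 3. Applying this twice, starting from Lemma 2(a), gives an element of $K\cap C^4$. A multiple of it lies in $K_S$ for all large $S$.

**Compactness.** Fix $S$, and consider all solutions of $(E_t)$ with $t\in[0,1]$ and $w\in K_S$. By Lemma 4, the matrices $W_t=tW+(1-t)\frac{\operatorname{tr}W}nI$ are bounded and satisfy $F(W_t)=\psi\ge C^{-1}$. Since $F$ is continuous on $\overline\Gamma$ and vanishes on $\partial\Gamma$, they stay in a compact subset of $\Gamma$. Thus (9) is uniformly elliptic, uniformly in $t$.

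The equation is concave in $\nabla^2v$, and $w$ is bounded in $C^2$. The Evans–Krylov estimate therefore bounds $v$ in $C^{2,\beta}$ for some $\beta\in(0,1)$. Schauder estimates for the once-differentiated equation then bound $v$ in $C^{3,\beta}$. So these solutions form a precompact subset of $C^3(N)$.

If $t_j\to t$ and $w_j\to w$ in $K_S$, then any subsequential limit of corresponding solutions solves $(E_t)$ with datum $w$. The cone condition passes to the limit because of the compact subset of $\Gamma$ just found.

**Continuity method.** Fix $w\in K_S$. The set of $t\in[0,1]$ for which $(E_t)$ is solvable contains $0$ and is closed, by the previous two steps. To see that it is open, let $\mathcal L$ be the linearization of $v\mapsto F_t(W)-v^{n/2}w^{-p}$ at a solution. Since $W$ is homogeneous of degree one in $v$,
$$\mathcal Lv=\big(1-\tfrac n2\big)\psi<0.$$
Thus $f\mapsto\mathcal L(vf)$ is elliptic with negative zeroth-order coefficient, and so it is an isomorphism $C^{2,1/2}(N)\to C^{0,1/2}(N)$. The implicit function theorem gives openness. Hence $(E_1)$ is solvable.

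Uniqueness is Lemma 3. Together with the compactness step, it shows that $T$ is continuous and has precompact image. ∎

## 6. Proof of the Theorem

For $w\in K_S$, put
$$\widehat Tw=\frac{Tw}{(Tw)(o)}.$$
By Lemma 3, $\widehat Tw\in K$. By Lemma 4, $|\nabla^2\widehat Tw|\le C\sqrt S$, with $C$ independent of $S$. Choose $S$ so large that $K_S\ne\emptyset$ and $C\sqrt S\le S$. Then $\widehat T$ maps the closed convex set $K_S\subset C^3(N)$ into itself. It is continuous with precompact image, by Lemma 5 and the bound $(Tw)(o)\ge C^{-1}$.

Schauder's theorem gives $w\in K_S$ with $Tw=cw$ for some constant $c>0$. By $(E_1)$, the even metric $h=h_{cw}$ satisfies
$$F[h]=c^p.$$
This elliptic equation has smooth data, so $h$ is smooth by interior regularity. This proves (6). The restriction of $\hat g=c^ph$ to $M$ solves (2). ∎

## 7. The hypothesis on $\mu_g$ cannot be omitted

**Proposition.** *For each $n\ge3$ there is a compact locally conformally flat manifold $(M^n,g)$ with umbilic boundary and $A_g=\frac12g$ on which (2) has no solution with $g^{-1}A_{\hat g}\in\overline\Gamma$, for any $(F,\Gamma)$.*

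*Proof.* For small $r$, a maximal $3r$-separated subset of the unit sphere $S^n$ has at least $c\,r^{-n}$ points, where $c=c(n)>0$. Remove the open geodesic balls of radius $r$ around these points, and let $g$ be the round metric on the remaining manifold $M$. Then $A_g=\frac12g$, the boundary is umbilic with $\mu_g=-\cot r$, and $|\partial M|\ge c'/r$ with $c'=c'(n)>0$.

Suppose that $u$ is a solution. Taking the trace in (1) gives $\Delta u\ge-n/2$. The boundary condition then gives
$$-\frac n2|S^n|\le\int_M\Delta u=-\int_{\partial M}\partial_\nu u=\int_{\partial M}\mu_g\le-\frac{c'\cot r}{r}.$$
This is false for small $r$. ∎

For $\sigma_k$ with $k\ge n/2$, the complement of two balls is already a counterexample; see [15, Example 1].
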